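\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\defn#1{{\bf\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Carousel solutions of the $N$-body problem:\\ a short proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\small \textbf{Abstract.} We give a short, self-contained proof of the theorem of Fontaine and Garc\'ia-Azpeitia on carousel solutions of the planar $N$-body problem. In these solutions, some bodies of a central configuration are replaced by small, rapidly turning clusters. The proof consists of one Fourier estimate, one contraction and one integration by parts. It covers both the non-gravitational case and the symmetric gravitational case. It also improves the error estimate and counts the solutions modulo time translation.

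\vspace{0.2cm}
\noindent\textbf{Keywords.} $N$-body problem, central configurations, relative periodic solutions, cabling.
\end{minipage}
\end{center}

\section{Introduction}

A periodic motion of point masses in the plane traces a braid. Substituting a second braid for one of its strands is the operation that Moore \cite{Moore} called \defn{cabling}. Its oldest dynamical instance is the lunar problem, where one body of a circular two-body motion becomes a close binary. Periodic solutions of this kind were found by Hill \cite{Hill}, Moulton \cite{Moulton} and Siegel \cite{Siegel}. Meyer \cite{Meyer} inserted a binary into a relative equilibrium of any number of bodies, and Kudryavtseva \cite{Kud} treated planetary systems with many satellites. For point vortices in a domain, Gebhard \cite{Geb} replaced several vortices of an equilibrium by rotating clusters.

Fontaine and Garc\'ia-Azpeitia gave a variational construction for one binary in \cite{FG1}. In \cite{FG2} they extended it to any number of clusters of any size, and called the resulting motions \defn{carousel solutions}. The purpose of this paper is to prove their existence theorems \cite[Theorems 3.8 and 3.9]{FG2} by a shorter argument. No result of \cite{FG1,FG2} is used in the proof.

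\subsection*{Model: clusters in the planar $N$-body problem}

Let $E=\R^2$ and let $J$ be the rotation by $\pi/2$, acting on each body. The $N$ bodies are grouped into $n\ge2$ clusters (with a single cluster there is nothing to prove). Cluster $j$ has $k_j$ bodies, with positions $q_{j,k}\in E$, masses $m_{j,k}>0$ and total mass $M_j$. For some $n_0\geq 1$ we have $k_j\geq2$ when $j\le n_0$ and $k_j=1$ when $j>n_0$. Newton's equations read
\begin{equation}\label{NBP}
\ddot q_{j,k}=-\sum_{(j',k')\ne(j,k)}m_{j',k'}\,
\frac{q_{j,k}-q_{j',k'}}{\|q_{j,k}-q_{j',k'}\|^{\alpha+1}} .
\end{equation}
Gravitation is the case $\alpha=2$ and the logarithmic potential is the case $\alpha=1$. The exponents considered in \cite{FG2} are $\alpha\ge1$. Here any $\alpha>-1$ is allowed.

\subsection*{Main result: existence and number of carousels}

Let $a_0$ be a central configuration of the masses $M_1,\dots,M_n$. For $1\le j\le n_0$, let $a_j$ be a central configuration of cluster $j$ and let $p_j$ be a nonzero integer. All these configurations have frequency one and zero center of mass. For small $\eps>0$ put
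\begin{equation}\label{param}
\nu=\eps^{-(\alpha+1)/2}-1,\qquad \omega_j=1+p_j\nu,\qquad r_j=|\omega_j|^{-2/(\alpha+1)} .
\end{equation}
We look for solutions
\begin{equation}\label{carousel}
\begin{aligned}
q_{j,k}(t)&=e^{tJ}u_{0,j}(\nu t)+r_je^{\omega_jtJ}u_{j,k}(\nu t), && j\le n_0,\\
q_{j,1}(t)&=e^{tJ}u_{0,j}(\nu t), && j>n_0,
\end{aligned}
\end{equation}
where $u_0,\dots,u_{n_0}$ are $2\pi$-periodic paths of configurations with zero center of mass. We require that, for some phases $\vartheta_j\in S^1=\R/2\pi\Z$,
\begin{equation}\label{close}
\|u_0-a_0\|_{H^2}+\sum_{j=1}^{n_0}\|u_j-e^{\vartheta_jJ}a_j\|_{H^2}\le C\delta,
\qquad \delta:=\eps^2+\eps^{\alpha+1}.
\end{equation}
For $\alpha\ge1$ this error is $\mathcal O(\eps^2)$, whereas \cite{FG2} gives $\mathcal O(\eps)$ in $H^1$. When $\nu$ is rational the motion \eqref{carousel} is periodic and traces a cabled braid.

Theorem \ref{main} gives at least $n_0+1$ such solutions for every small $\eps$, under the nondegeneracy hypotheses of \cite{FG2}. In fact it gives a continuum of them, because time translation changes the phases. It also shows that at least $n_0$ solutions remain distinct modulo both rotation and time translation. Theorem \ref{main2} treats $\alpha=2$ under the symmetry hypotheses of \cite{FG2}.

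\subsection*{Method: prescribing the phases}

The action functional is singular at $\eps=0$, and its parts blow up at different rates. The proof in \cite{FG2} deals with this by three successive Lyapunov--Schmidt reductions, with rescalings and with uniform estimates that are passed from each reduction to the next. We need only one reduction, for two reasons.

First, the configuration of the centers of mass can be treated as one more cluster, with $p_0=0$. All clusters then obey equations of the same form. The linear part of the equation for the centers has no limit as $\eps\to0$, but no limit is needed. We only need a bound on its inverse, and a large frequency makes that bound easier.

Second, we prescribe the phases of all clusters at the outset, and allow an extra force on each cluster to maintain its phase. One contraction solves this forced problem. The extra forces turn out to be positive multiples of the derivatives of the action with respect to the phases. They therefore vanish where the action is largest, and this proves existence.

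The coordinates, the parameters \eqref{param}, the hypotheses and the discrete symmetry for $\alpha=2$ are those of \cite{FG2}. Reducing the action to a function on a manifold of unperturbed solutions is a classical scheme \cite{Moser,Weinstein,ACE}. The quadratic smallness of the coupling is the usual tidal expansion of lunar theory. Solutions are counted modulo time translation in \cite{Kud,Geb}, and our number $n_0$ is the analogue of the one in \cite{Geb}. What is new here is the arrangement that lets a single estimate handle all the scales.

\section{Problem setting}

Let $\E=\{q\in E^N:\sum m_{j,k}q_{j,k}=0\}$, with the inner product $\langle q,q'\rangle=\sum m_{j,k}\,q_{j,k}\cdot q'_{j,k}$ and its norm $|\cdot|$. Gradients and Hessians refer to this inner product. Choose $\phi$ with $\phi'(r)=-r^{-\alpha}$, and let $U$ be the sum of $m_{j,k}m_{j',k'}\phi(\|q_{j,k}-q_{j',k'}\|)$ over all pairs of bodies. On $\E$, equations \eqref{NBP} become $\ddot q=\nabla U(q)$. The letter $C$ denotes constants that depend only on $\alpha$, the masses, the $a_j$ and the $p_j$.

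\subsection{Jacobi-like coordinates}

Let $E_0\subset\E$ consist of the configurations in which the bodies of each cluster coincide. For $1\le j\le n_0$, let $E_j\subset\E$ consist of the configurations whose entries vanish outside cluster $j$. These subspaces are $J$-invariant and give an orthogonal splitting
\[
\E=E_0\oplus E_1\oplus\dots\oplus E_{n_0}.
\]
We write $x_j=\Pi_jx$ for the component of $x$ in $E_j$. Thus $\Pi_0q$ records the centers of mass of the clusters, and $\Pi_jq$ records the positions in cluster $j$ relative to its center.

For $j\geq1$ let $U_j$ be the part of $U$ that comes from pairs inside cluster $j$. Let $W$ be the part that comes from pairs in different clusters. Then $U_0:=W|_{E_0}$ is the potential of $n$ bodies with masses $M_j$, and
\begin{equation}\label{split}
U(q)=\sum_{j=0}^{n_0}U_j(\Pi_jq)+h(q),\qquad h(q):=W(q)-W(\Pi_0q).
\end{equation}
The function $W$ is smooth near any $z\in E_0$ whose $n$ centers are distinct. Moreover $\nabla W(z)\in E_0$, since the other clusters give the same acceleration to bodies located at the same point. For small $y\perp E_0$, Taylor's formula therefore has no linear term:
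\begin{equation}\label{tidal}
h(z+y)=\int_0^1(1-\tau)\,\langle\nabla^2W(z+\tau y)\,y,y\rangle\,d\tau .
\end{equation}

\subsection{Central configurations and nondegeneracy}

For $0\le j\le n_0$, the central configuration $a_j\in E_j$ is a collision-free critical point of the \defn{amended potential} $V_j(x)=\frac12|x|^2+U_j(x)$ on $E_j$. Its Hessian $K_j=\nabla^2V_j(a_j)$ is symmetric, and $K_jJa_j=0$ by rotation invariance. For $\lambda\in\R$ define, on paths in $E_j$,
\[
L_j(\lambda)=-\lambda^2\partial_s^2-2\lambda J\partial_s+K_j .
\]

\begin{definition}
The configuration $a_j$ is
\begin{itemize}
\item \defn{nondegenerate} if $\ker K_j=\R Ja_j$;
\item \defn{$2\pi p$-nondegenerate} if the only $2\pi$-periodic solutions of $L_j(1/p)v=0$ are the constants in $\R Ja_j$;
\item \defn{$2\pi/m$-nondegenerate} if the only $2\pi/m$-periodic solutions of $L_j(1)v=0$ are the constants in $\R Ja_j$.
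\end{itemize}
\end{definition}

These are the conditions of \cite[Section 3]{FG2}, because $L_j(\lambda)$ is the Hessian at $a_j$ of $\int_0^{2\pi}\big(\frac12|(\lambda\partial_s+J)u|^2+U_j(u)\big)\,ds$. Each of the last two conditions implies the first.

\subsection{Rotating and scaled coordinates}

Set $p_0=0$, so that \eqref{param} gives $\omega_0=r_0=1$, and put $\lambda_j=\nu/\omega_j$. As $\eps\to0$,
\begin{equation}\label{limits}
\lambda_0=\nu\to\infty,\qquad\text{while}\qquad
\lambda_j\to1/p_j,\quad r_j/\eps\to|p_j|^{-2/(\alpha+1)}\quad(j\ge1).
\end{equation}
Given phases $\vartheta=(\vartheta_0,\dots,\vartheta_{n_0})\in\T:=(S^1)^{n_0+1}$ and a path $v:S^1\to\E$, define
\begin{equation}\label{ansatz}
q[\vartheta,v](t)=\sum_{j=0}^{n_0}r_jR_j(t)\big(a_j+v_j(\nu t)\big),
\qquad R_j(t)=e^{(\omega_jt+\vartheta_j)J}.
\end{equation}
This is \eqref{carousel} with $u_j=e^{\vartheta_jJ}(a_j+v_j)$. Since the $p_j$ are integers, every such path satisfies
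\begin{equation}\label{relper}
q(t+T)=e^{TJ}q(t),\qquad T=2\pi/\nu .
\end{equation}

Fix $0<\rho_0<\min_j|a_j|$ such that, for each $j$, the closed ball of radius $\rho_0$ about $a_j$ in $E_j$ contains no collision. (For $j=0$ this means that the $n$ centers are distinct.) If $\|v\|_\infty<\rho_0$ and $\eps$ is small, then $q[\vartheta,v]$ is collision-free. For $x\in\E$ with $|x|<\rho_0$ put
\begin{align*}
\tilde h(s,\vartheta,x)&=h\Big(\sum_{j=0}^{n_0}r_je^{(p_js+\vartheta_j)J}(a_j+x_j)\Big),\\
G_j(s,\vartheta,x)&=\nabla V_j(a_j+x_j)-K_jx_j+r_j^{\alpha-1}\nabla_{x_j}\tilde h(s,\vartheta,x)\in E_j .
\end{align*}
For small $\eps$, the map $G=\sum_jG_j$ is smooth and $2\pi$-periodic in $s$.

\begin{proposition}\label{prop:eq}
Let $\eps$ be small and let $v\in H^2(S^1,\E)$ satisfy $\|v\|_\infty<\rho_0$. Then, with $q=q[\vartheta,v]$ and $s=\nu t$,
\begin{equation}\label{residual}
\nabla U(q)-\ddot q=\sum_{j=0}^{n_0}r_j^{-\alpha}R_j(t)\Big(L_j(\lambda_j)v_j(s)+G_j\big(s,\vartheta,v(s)\big)\Big).
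\end{equation}
Moreover, for all $s$, $\vartheta$ and $|x|<\rho_0$,
\begin{equation}\label{small}
|G(s,\vartheta,0)|\le C\delta,\qquad \|D_xG(s,\vartheta,x)\|\le C(|x|+\delta).
\end{equation}
\end{proposition}

\begin{proof}
We have $r_j\omega_j^2=r_j^{-\alpha}$, the map $\nabla U_j$ is homogeneous of degree $-\alpha$, and $U_j$ and $h$ are rotation invariant. Hence
\begin{align*}
-\Pi_j\ddot q&=r_j^{-\alpha}R_j\big(-\lambda_j^2v_j''-2\lambda_jJv_j'+a_j+v_j\big),\\
\nabla U_j(\Pi_jq)&=r_j^{-\alpha}R_j\nabla U_j(a_j+v_j),\\
\Pi_j\nabla h(q)&=r_j^{-1}R_j\nabla_{x_j}\tilde h(s,\vartheta,v(s)).
\end{align*}
Adding these and using \eqref{split} gives \eqref{residual}.

The term $\nabla V_j(a_j+x_j)-K_jx_j$ vanishes at $x_j=0$ together with its derivative. To estimate $\tilde h$, apply \eqref{tidal} with
\[
z=e^{\vartheta_0J}(a_0+x_0),\qquad y=\sum_{j\ge1}r_je^{(p_js+\vartheta_j)J}(a_j+x_j).
\]
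Both are affine in $x$. The point $z$ stays in a compact set near which $W$ is smooth, and $|y|+\|D_xy\|\le C\eps$. So $\tilde h$ and its first two $x$-derivatives are $\mathcal O(\eps^2)$. The factor $r_j^{\alpha-1}$ equals $1$ for $j=0$ and is $\mathcal O(\eps^{\alpha-1})$ for $j\geq 1$. This proves \eqref{small}.
\end{proof}

\section{Lyapunov--Schmidt reduction}

Up to and including Remark \ref{rem:count}, we assume that $a_0$ is nondegenerate and that $a_j$ is $2\pi p_j$-nondegenerate for $1\le j\le n_0$. Let
\[
Y=\Big\{v\in L^2(S^1,\E):\ \int_0^{2\pi}\langle v(s),Ja_j\rangle\,ds=0\ \text{ for } j=0,\dots,n_0\Big\},
\]
and let $P$ be the orthogonal projection of $L^2$ onto $Y$. The kernel of $P$ consists of the constant paths $\sum_jc_jJa_j$. Write $L=\bigoplus_jL_j(\lambda_j)$.

\subsection*{The linear estimate}

\begin{lemma}\label{lem:linear}
For small $\eps$, the operator $L:Y\cap H^2\to Y$ is an isomorphism, and $\|L^{-1}f\|_{H^2}\le C\|f\|_{L^2}$.
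\end{lemma}

\begin{proof}
The operator $L_j(\lambda_j)$ multiplies the $\ell$-th Fourier coefficient by $B_j(\lambda_j\ell)$, where
\[
B_j(\mu)=\mu^2I-2i\mu J+K_j
\]
acts on the complexification of $E_j$. The constraints that define $Y$ involve only $\ell=0$. There, $B_j(0)=K_j$ is an automorphism of the orthogonal complement of $Ja_j$ in $E_j$, and does not depend on $\eps$. By Parseval's identity it remains to prove that
\begin{equation}\label{modes}
\|B_j(\lambda_j\ell)^{-1}\|\le C\ell^{-2}\qquad(\ell\ne0).
\end{equation}

Since $\mu^{-2}B_j(\mu)\to I$ as $|\mu|\to\infty$, there is $\mu_0\ge1$ such that $\|B_j(\mu)^{-1}\|\le2\mu^{-2}$ for real $\mu$ with $|\mu|\ge\mu_0$. For $j=0$ this gives \eqref{modes} as soon as $\nu\ge\mu_0$.

For $j\ge1$ we have $|\lambda_j|\geq1/(2|p_j|)$ when $\eps$ is small, so the same bound gives \eqref{modes} for $|\ell|\ge2|p_j|\mu_0$. For each of the finitely many other $\ell\ne0$, the matrix $B_j(\lambda_j\ell)$ converges to $B_j(\ell/p_j)$ by \eqref{limits}. This limit is invertible, since a kernel vector $w\neq0$ would give the nonconstant periodic solution $\operatorname{Re}(e^{i\ell s}w)$ of $L_j(1/p_j)v=0$.
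\end{proof}

\subsection*{The forced problem}

For prescribed phases $\vartheta$, we solve Newton's equations up to one extra force in each $E_j$:
\begin{equation}\label{forced}
\nabla U(q)-\ddot q=\sum_{j=0}^{n_0}c_j\,R_j(t)Ja_j,\qquad q=q[\vartheta,v].
\end{equation}
The real constants $c_j$ are among the unknowns.

\begin{proposition}\label{prop:forced}
There are $\rho\in(0,\rho_0)$ and $\eps_0>0$ with the following property. For $0<\eps<\eps_0$ and $\vartheta\in\T$, exactly one $v=v^\vartheta\in Y\cap H^2$ with $\|v\|_\infty\le\rho$ satisfies \eqref{forced} for some constants $c_j=c_j(\vartheta)$. It is of class $C^2$, it depends smoothly on $\vartheta$ as an element of $H^2$, and $\|v^\vartheta\|_{H^2}\le C\delta$.
\end{proposition}

\begin{proof}
By \eqref{residual}, equation \eqref{forced} says that $Lv+G(\cdot,\vartheta,v)\in\ker P$. Since $Lv\in Y$, this is equivalent to
\begin{equation}\label{fixed}
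v=\F_\vartheta(v):=-L^{-1}P\,G(\cdot,\vartheta,v).
\end{equation}
Let $X$ be the Banach space of continuous paths in $Y$, with the supremum norm. By Lemma \ref{lem:linear} and the embedding $H^2\subset C^1$, the map $(\vartheta,v)\mapsto\F_\vartheta(v)$ is smooth from $\T\times\{v\in X:\|v\|_\infty<\rho_0\}$ to $X\cap H^2$. By \eqref{small}, there is $C_1$ independent of $\eps$ and $\vartheta$ such that, in the norm of $X$,
\[
\|\F_\vartheta(0)\|_\infty\le C_1\delta,\qquad \|D\F_\vartheta(v)\|\le C_1(\|v\|_\infty+\delta).
\]
Choose $\rho<\rho_0$ with $C_1\rho\le1/4$, and then $\eps_0$ such that $C_1\delta<\min(1/4,\rho/2)$ for $\eps<\eps_0$. Then $\F_\vartheta$ maps the closed ball of radius $\rho$ in $X$ into its interior, with Lipschitz constant $1/2$. Its unique fixed point $v^\vartheta$ satisfies $\|v^\vartheta\|_\infty\le2C_1\delta$. Since $I-D\F_\vartheta$ is invertible, the implicit function theorem shows that $\vartheta\mapsto v^\vartheta\in X$ is smooth.

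Inserting $v^\vartheta$ in the right side of \eqref{fixed} gives smoothness in $H^2$ and, by \eqref{small}, the bound $\|v^\vartheta\|_{H^2}\le C\delta$. Finally, the equation shows that $(v^\vartheta)''$ is continuous.
\end{proof}

\subsection*{The action on the torus of phases}

Fix $\eps\in(0,\eps_0)$. Write $q^\vartheta=q[\vartheta,v^\vartheta]$ and define the smooth function
\[
\Phi:\T\to\R,\qquad \Phi(\vartheta)=\int_0^T\Big(\tfrac12|\dot q^\vartheta|^2+U(q^\vartheta)\Big)\,dt .
\]
Because $\rho<|a_j|$, the numbers $\kappa_j(\vartheta)=\frac1{2\pi}\int_0^{2\pi}\langle a_j,a_j+v_j^\vartheta\rangle\,ds$ are positive.

\begin{lemma}\label{lem:action}
For each $j$ we have $\partial\Phi/\partial\vartheta_j=T\,r_j\kappa_jc_j$. Hence $q^\vartheta$ solves \eqref{NBP} if and only if $\vartheta$ is a critical point of $\Phi$.
\end{lemma}

\begin{proof}
Put $q=q^\vartheta$, $v=v^\vartheta$ and
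\[
\xi=\frac{\partial q}{\partial\vartheta_j}=r_jR_jJ(a_j+v_j)+\sum_{l=0}^{n_0}r_lR_l\frac{\partial v_l}{\partial\vartheta_j}.
\]
Both $\dot q$ and $\xi$ satisfy \eqref{relper}, so $\langle\dot q,\xi\rangle$ is $T$-periodic. An integration by parts and \eqref{forced} give
\[
\frac{\partial\Phi}{\partial\vartheta_j}=\int_0^T\langle\nabla U(q)-\ddot q,\xi\rangle\,dt
=\sum_{l=0}^{n_0}c_l\int_0^T\langle R_lJa_l,\xi\rangle\,dt .
\]
The sum in the formula for $\xi$ contributes nothing, because $\partial v/\partial\vartheta_j\in Y$. The first term of $\xi$ lies in $E_j$ and contributes $Tr_j\kappa_jc_j$.
\end{proof}

Since $\Phi$ attains its maximum, a carousel solution exists. To count solutions we record how the symmetries of Newton's equations act on the phases.

\begin{lemma}\label{lem:sym}
The map $\vartheta\mapsto q^\vartheta$ is injective. If $\beta,\tau\in\R$ and $\vartheta_j'=\vartheta_j+\beta+\omega_j\tau$ for all $j$, then
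\[
q^{\vartheta'}(t)=e^{\beta J}q^\vartheta(t+\tau)\qquad\text{and}\qquad\Phi(\vartheta')=\Phi(\vartheta).
\]
\end{lemma}

\begin{proof}
The path $q^\vartheta$ determines $u_j=e^{\vartheta_jJ}(a_j+v^\vartheta_j)$. Since $v^\vartheta\in Y$, the mean value of $u_j$ projects onto the plane spanned by $a_j$ and $Ja_j$ as $\kappa_j|a_j|^{-2}e^{\vartheta_jJ}a_j$. As $\kappa_j>0$, this determines $\vartheta_j$.

The path $e^{\beta J}q^\vartheta(t+\tau)$ equals $q[\vartheta',v^\vartheta(\cdot+\nu\tau)](t)$ and satisfies \eqref{forced} with the phases $\vartheta'$. Translation in $s$ preserves $Y\cap H^2$ and the supremum norm, so this path is $q^{\vartheta'}$ by uniqueness. The integrand of $\Phi$ is rotation invariant and $T$-periodic, so $\Phi(\vartheta')=\Phi(\vartheta)$.
\end{proof}

Let $\mathbf 1=(1,\dots,1)$ and $p=(0,p_1,\dots,p_{n_0})$. The shifts in Lemma \ref{lem:sym} are $\vartheta'-\vartheta=(\beta+\tau)\mathbf 1+\nu\tau p$. Since $\mathbf 1$ and $p$ are independent integer vectors, these shifts form a two-dimensional subtorus $\Sigma\subset\T$.

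\subsection*{Existence of carousel solutions}

\begin{theorem}[Non-gravitational potentials]\label{main}
Let $\alpha\ne2$ and $p_1,\dots,p_{n_0}\in\Z\setminus\{0\}$. Assume that $a_0$ is nondegenerate and that $a_j$ is $2\pi p_j$-nondegenerate for $1\le j\le n_0$. Then there are $C,\eps_0>0$ such that the following holds for $0<\eps<\eps_0$, with the parameters \eqref{param}.
\begin{enumerate}
\item[(i)] Equations \eqref{NBP} have infinitely many collision-free solutions satisfying \eqref{carousel} and \eqref{close}, no two of which differ by a rotation. In particular, they have at least $n_0+1$.
\item[(ii)] At least $n_0$ such solutions are distinct modulo rotations and time translations together.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\vartheta$ is a critical point of $\Phi$ with $\vartheta_0=0$, then $q^\vartheta$ solves \eqref{NBP} by Lemma \ref{lem:action}. It has the form \eqref{carousel}, and it satisfies \eqref{close} by Proposition \ref{prop:forced}. By Lemma \ref{lem:sym} the critical set of $\Phi$ is a union of $\Sigma$-orbits, and every $\Sigma$-orbit meets $\{\vartheta_0=0\}$.

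(i) Take a maximum point $\vartheta$ of $\Phi$ with $\vartheta_0=0$. Every point of the circle $\vartheta+\R p$ is again such a point. By Lemma \ref{lem:sym}, a nontrivial rotation changes $\vartheta_0$, so distinct points of this circle give solutions that do not differ by a rotation.

(ii) The function $\Phi$ descends to the torus $\T/\Sigma$, of dimension $n_0-1$. By the Lyusternik--Schnirelmann theorem \cite{LS}, a smooth function on a $d$-dimensional torus has at least $d+1$ critical points. So $\Phi$ has at least $n_0$ critical $\Sigma$-orbits. By Lemma \ref{lem:sym}, solutions from different orbits are not related by a rotation and a time translation.
\end{proof}

\begin{remark}\label{rem:count}
The number $n_0+1$ in \cite{FG2} is the Lyusternik--Schnirelmann bound on the torus $\{\vartheta_0=0\}$, and that bound applies equally to $\Phi$. It counts solutions modulo rotations only. Once time translations are also factored out, $n_0$ cannot be replaced by $n_0+1$ in general. Indeed, let $q$ be a solution of the form \eqref{carousel} in which each $u_j$ is uniformly close to a rotated copy of $a_j$. Define $\vartheta_j$ as the angle of the projected mean of $u_j$, as in the proof of Lemma \ref{lem:sym}. Then $v=\sum_j(e^{-\vartheta_jJ}u_j-a_j)$ is small and lies in $Y$, so $q=q^\vartheta$ by uniqueness. When $n_0=1$ we have $\Sigma=\T$, so there is exactly one such solution up to rotation and time translation.
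\end{remark}

For $\alpha=2$, the elliptic homographic motions make every $a_j$ fail to be $2\pi p_j$-nondegenerate. Following \cite{FG2}, we remove this resonance by a symmetry assumption.
\begin{itemize}
\item[\textbf{(S)}] We have $n_0=1$ and $p_1=1$. There are an integer $m\ge2$ and a permutation $\sigma$ of $\{1,\dots,n\}$ with $\sigma^m=\mathrm{id}$ and $\sigma(1)=1$ such that, with $\theta=2\pi/m$,
\[
M_{\sigma(j)}=M_j,\qquad a_{0,j}=e^{-\theta J}a_{0,\sigma(j)}\qquad(j=1,\dots,n).
\]
\end{itemize}
This collects the conditions (C0)--(C2) of \cite{FG2}.

\begin{theorem}[Gravitational potential]\label{main2}
Let $\alpha=2$ and assume {\bf(S)}. Let $a_0$ be nondegenerate and let $a_1$ be $2\pi/m$-nondegenerate. Then, for all small $\eps>0$ and every $\vartheta_1\in S^1$, equations \eqref{NBP} have a collision-free solution satisfying \eqref{carousel}, \eqref{close} and
\begin{equation}\label{symmetry}
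u_{0,j}(s)=e^{-\theta J}u_{0,\sigma(j)}(s+\theta),\qquad u_1(s)=u_1(s+\theta).
\end{equation}
Solutions with different $\vartheta_1$ do not differ by a rotation. In particular, there are at least two.
\end{theorem}

\begin{proof}
Let $S$ be the isometry of $\E$ that relabels the single bodies by $\sigma$, so that $(Sq)_{j,k}=q_{\sigma(j),k}$. It preserves $E_0$, $U_0$ and $h$, and it is the identity on $E_1$. Let $A$ be equal to $e^{-\theta J}S$ on $E_0$ and to the identity on $E_1$. Then $A$ is an isometry that commutes with $J$, fixes $a_0$ and $a_1$, and preserves $V_0$ and $V_1$. Hence the operator
\[
(\gamma v)(s)=Av(s+\theta)
\]
commutes with $L$, with $P$ and with translations in $s$. We run the preceding proof on the paths fixed by $\gamma$. Two points need checking.

First, Lemma \ref{lem:linear} holds on these paths. Its proof for $j=0$ is unchanged, and the inverse of $L_0(\nu)$ commutes with $\gamma$. For $j=1$ the paths are $2\pi/m$-periodic, so only the modes $\ell\in m\Z$ occur. The matrices $B_1(\ell)$ with $\ell\in m\Z\setminus\{0\}$ are invertible by hypothesis.

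Second, $v\mapsto G(\cdot,\vartheta,v)$ preserves these paths. The argument of $h$ in $\tilde h(s,\vartheta,Ax)$ is
\[
e^{-\theta J}S\Big(e^{\vartheta_0J}(a_0+x_0)+r_1e^{(s+\theta+\vartheta_1)J}(a_1+x_1)\Big).
\]
So $\tilde h(s,\vartheta,Ax)=\tilde h(s+\theta,\vartheta,x)$, and therefore $G(s,\vartheta,Ax)=AG(s+\theta,\vartheta,x)$.

Proposition \ref{prop:forced} now holds among the paths fixed by $\gamma$, and Lemmas \ref{lem:action} and \ref{lem:sym} follow with the same proofs. Since $n_0=1$ we have $\Sigma=\T$, so $\Phi$ is constant and every $q^\vartheta$ solves \eqref{NBP}. Take $\vartheta=(0,\vartheta_1)$. The relation $\gamma v^\vartheta=v^\vartheta$ gives \eqref{symmetry}, and Lemma \ref{lem:sym} shows that no two of these solutions differ by a rotation.
\end{proof}

\begin{example}
If cluster $j$ is a binary, then $E_j$ has the basis $a_j,Ja_j$. In this basis $K_j=\operatorname{diag}(\alpha+1,0)$, and $\det B_j(\mu)=\mu^2(\mu^2+\alpha-3)$. A binary is therefore $2\pi p$-nondegenerate unless $(3-\alpha)p^2$ is the square of a nonzero integer. For $\alpha=2$ it is $2\pi/m$-nondegenerate for every $m\ge2$. The hypotheses are studied for regular polygons and Lagrange triangles in \cite[Section 4]{FG2}.
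\end{example}

\end{document}
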